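\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\fB}{\mathfrak B}
\newcommand{\bI}{\mathbf I}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Quasi-optimal space-time finite elements for the acoustic wave equation:
logarithmic degree is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

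\begin{document}
\maketitle

\begin{abstract}
We ask whether a conforming space-time finite element method for the acoustic wave equation can be quasi-optimal in the energy norm with $N$ trial functions and $O(N)$ test functions. In two or more space dimensions this is impossible for every finite element of bounded local dimension, polynomial or not, on structured and unstructured meshes. For quasi-uniform trial meshes on any Lipschitz polygon or polyhedron, a test degree of order $\log N$ is necessary and sufficient. For certain locally refined trial meshes, no degree is sufficient on shape-regular test meshes. As an application we show that no element of fixed order gives the space-time least-squares method optimal rates for rough data, and we construct spaces of logarithmic degree that do.
\end{abstract}

\section{Introduction}
Let $J=(0,T)$, let $\Omega\subset\R^d$ be a bounded polytopal Lipschitz domain, and put $Q=J\times\Omega$ and $n=d+1$. We consider the acoustic system
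\begin{equation}\label{eq:wave}
\cA_0(v,\sigma):=\begin{pmatrix}\partial_tv-\dv\sigma\\ \partial_t\sigma-\nabla v\end{pmatrix}=\begin{pmatrix}f\\ g\end{pmatrix}\ \text{in }Q,\qquad (v,\sigma)(0)=(v_0,\sigma_0),
\end{equation}
with $v=0$ on $J\times\partial\Omega$. F\"uhrer, Gonz\'alez and Karkulik \cite{FGK} proved that $\cA y=(\cA_0y,y(0))$ is an isomorphism from a graph space $V_0$ onto $L^2$. Least-squares approximation from any subspace of $V_0$ is therefore quasi-optimal in the graph norm. For rough data, however, their experiments show slow convergence, and they close by proposing to look for new finite element spaces. For the heat equation such spaces exist \cite{GS}.

A more basic question lies behind this one. The natural measure of the error is the norm of $(v,\sigma)$ in $L^2(Q)^n$, which is the square root of the time-integrated energy. Given a standard trial space of dimension $N\simeq h^{-n}$, is there a finite element test space of comparable size for which the method is quasi-optimal in this norm? We answer both questions for $d\ge2$.
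\begin{itemize}
\item With test functions of order $p$, the quasi-optimality constant is at least $c(p^{-1}\log N)^{1/6}$, whatever element is used. For polynomials of fixed degree on bisection or tensor-product meshes it grows algebraically (Theorem~\ref{thm:lower}).
\item On every Lipschitz polygon and polyhedron, an explicit test space of dimension $O(N)$ and degree $O(\log N)$ gives a constant as close to one as desired (Theorem~\ref{thm:upper}).
\item Some locally refined trial meshes require shape-regular test spaces of size at least $cN\log N$, whatever the degree (Theorem~\ref{thm:local}).
\item The least-squares method has the same threshold $p\simeq\log N$ (Theorem~\ref{thm:LS}).
\end{itemize}

The first result rests on a count. A stable test space must contain approximate waves in all directions. By unique continuation, a wave in a space-time cube that is $M$ cells wide is determined by its values near a single time-like line. This line meets about $M$ cells, whereas the cube carries about $M^d$ independent waves. For $d\ge2$, most of them must be missing from the test space.

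\subsection{Existing works}
Isomorphism results for the wave operator equip the trial or the test space with an operator-dependent norm \cite{FGK,HPSU,SZ}; see \cite{STZ} for the role of resonance. The stable discretizations that we know of measure the error in such a norm or in norms adapted to the scheme \cite{FGK,FPZ,GoS,KLS}, or they use a non-standard trial space generated from the test space \cite{HPSU}. For parabolic problems, quasi-optimality in the natural norm has been achieved with local refinement \cite{DSS}.

The closest analogues of our results concern the Helmholtz equation. Babu\v ska and Sauter \cite{BS} showed that pollution cannot be removed from nine-point schemes on uniform grids. Melenk and Sauter \cite{MS} showed that a degree logarithmic in the wave number removes it; see also \cite{GMS}. Monsuur and Stevenson \cite{MSt} used test spaces of logarithmic degree in an ultraweak formulation on convex polygons, and Theorem~\ref{thm:upper} follows their strategy. In the time domain, degree-dependent rates for rough data are classical for difference schemes \cite{BTW} and appear for finite elements in \cite{CDHL}. The lower bounds in \cite{BS,BTW} use Fourier analysis on uniform grids. We are not aware of earlier lower bounds for space-time methods that cover general meshes and elements.

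Several tools are borrowed. The Gaussian transform that makes a wave harmonic is from quantitative unique continuation \cite{Rob,LL}. The harmonic lifting of eigenfunction sums is as in \cite{JL}, and local approximants are glued as in \cite{MB}. Theorem~\ref{thm:local} uses Besicovitch's construction in the form given by Keich \cite{Kei}, in the spirit of Fefferman's disc multiplier argument \cite{Fef}.

\subsection{Overview}
Section~\ref{sec:pre} fixes notation and the class of finite elements. Section~\ref{sec:main} states the three main theorems and then proves them. Section~\ref{sec:LS} treats the least-squares method.

\section{Preliminaries}\label{sec:pre}
\subsection{Function spaces}
We write $z=(t,x)$ and $\Box=\partial_t^2-\Delta$. The $L^2$ product and norm on a set $W$ are $(\cdot,\cdot)_W$ and $\|\cdot\|_W$. All spaces are complexified, which does not change inf-sup constants. The norm of $H^{-1}(W)$ is dual to $\|\nabla_z\cdot\|_W$, so it equals the least norm $\|G\|_W$ of a field whose space-time divergence is the given distribution. We put $\|b\|_\Lip=\|b\|_\infty+\|\nabla_zb\|_\infty$, and we denote plane waves by
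\[
e_\xi(t,x)=e^{i(\xi\cdot x-|\xi|t)},\qquad\xi\in\R^d .
\]
Constants hidden in $\lesssim$ may depend on $Q$ and on parameters declared fixed.

Let $V$ be the space of $y=(v,\sigma)\in L^2(Q)^n$ with $\cA_0y\in L^2(Q)^n$ and $y(0)\in L^2(\Omega)^n$, with the graph norm. The trace $y(0)$ makes sense because such $y$ belong to $H^1(J;H^{-1}(\Omega)^n)$.

\begin{theorem}[\cite{FGK}]\label{thm:FGK}
There is a closed subspace $V_0\subset V$, containing every $y\in V$ with $v\in L^2(J;H^1_0(\Omega))$, such that $\cA\colon V_0\to L^2(Q)^n\times L^2(\Omega)^n$ is an isomorphism. If $g=0$ and $\sigma_0=\nabla U_0$ with $U_0\in H_0^1(\Omega)$, the solution is $(\partial_tU,\nabla U)$, where $U$ is the weak solution of $\Box U=f$ with initial values $U_0$, $v_0$.
\end{theorem}

Since $\Box v=\dv_z\cA_0(v,\sigma)$, we have
\begin{equation}\label{eq:scalar}
\|v\|_Q+\|\Box v\|_{H^{-1}(Q)}\lesssim\|\cA y\|\qquad\text{for }y=(v,\sigma)\in V_0 .
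\end{equation}

\subsection{The ultraweak formulation}
The reflection $\cR(v,\sigma)(t)=(v,-\sigma)(T-t)$ satisfies $\cA_0\cR=-\cR\cA_0$. Put $V_T=\cR\{y\in V_0: y(0)=0\}$. Then $\cA_0\colon V_T\to L^2(Q)^n$ is an isomorphism, and \eqref{eq:scalar} holds on $V_T$ with right-hand side $\|\cA_0y\|_Q$. The ultraweak form of \eqref{eq:wave} seeks $u\in L^2(Q)^n$ with $-(u,\cA_0y)_Q=F(y)$ for all $y\in V_T$, where $F\in V_T'$ collects the data.

For finite-dimensional spaces $X\subset L^2(Q)^n$ and $Y\subset V_T$ let
\[
\gamma(X,Y)=\inf_{w\in X}\sup_{y\in Y}\frac{|(w,\cA_0y)_Q|}{\|w\|_Q\|\cA_0y\|_Q}=\inf_{w\in X}\frac{\|Pw\|_Q}{\|w\|_Q},
\]
where $P$ is the orthogonal projection onto $\cA_0Y$. The minimal residual method computes the minimizer $u_h\in X$ of $\|P(u-u_h)\|_Q$, which requires only $F|_Y$. The map $u\mapsto u_h$ is a projection of norm at most $1/\gamma$, so by \cite{XZ}
\[
\|u-u_h\|_Q\le\gamma(X,Y)^{-1}\dist(u,X).
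\]
No quasi-optimal method that uses only $F|_Y$ has a better constant. Indeed, let $w$ attain the infimum and put $u=w-Pw$. Then $F|_Y=0$, so the method returns $0$, while $\dist(u,X)\le\gamma\|u\|_Q$. Thus $1/\gamma$ is the quasi-optimality constant of the pair $(X,Y)$.

\subsection{Meshes and finite element spaces}
A \emph{mesh} is a finite family $\cT$ of disjoint open convex sets that partition $Q$ up to a null set. It is \emph{$\kappa$-regular} if $\sum_{K\in\cT}(\diam K)^n\le\kappa$. This covers all shape-regular meshes, with any local refinement and with hanging nodes. It also covers cells of any convex shape with diameter $O((\#\cT)^{-1/n})$.

A linear space $S\subset L^2(Q)$ is a \emph{finite element space of order $p\ge1$} on $\cT$ if, on each cell $K$, either $S|_K$ consists of polynomials of total degree at most $p$, or $\dim S|_K\le p^d$. In the second case the shape functions are arbitrary and may depend on the cell and on the mesh. The \emph{size} of $S$ is $D=p^n\#\cT$, which is comparable to the dimension of the space of all piecewise polynomials of degree $p$. For subspaces of $V_0$ or $V_T$, these terms refer to the component $v$ only. Nothing is assumed about $\sigma$.

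Let $\cE$ be a finite set of directions in $\R^n$. An \emph{$\cE$-mesh} consists of polytopes with at most $\kappa$ vertices whose edges are parallel to directions in $\cE$. Examples are tensor-product meshes and all refinements of a fixed simplicial mesh by newest vertex bisection.

We use that bisection preserves shape regularity, and that conforming closure increases the total number of refined simplices by at most a constant factor \cite{Ste,DGS}.

\section{Stability of space-time finite elements}\label{sec:main}
\subsection{Main results}
Fix a ball $Q_0\Subset Q$ and a constant $C_X$. We say that $X$ has \emph{resolution $h\in(0,\frac12]$} if
\[
\dist(w,X)\le C_Xh\|w\|_{H^1(Q)}\qquad\text{for all }w\in C_c^\infty(Q_0)^n .
\]
This holds for the usual continuous or discontinuous spaces if the cells meeting $Q_0$ have diameter at most $h$.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, fix $\kappa$, and let $X$ have resolution $h$.
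\begin{enumerate}
\item[(i)] If $Y\subset V_T$ has order $p$ on a $\kappa$-regular mesh and size at most $(\lambda/h)^n$ with $\lambda\ge1$, then
\[
\gamma(X,Y)\lesssim\Bigl(\frac{\lambda^3p}{\log(1/h)}\Bigr)^{1/6}.
\]
\item[(ii)] Fix also $p$ and $\cE$. There is $\varepsilon>0$ such that $\gamma(X,Y)\lesssim h^\varepsilon$ whenever $Y\subset V_T$ is piecewise polynomial of degree $p$ on an $\cE$-mesh with at most $h^{-n-\varepsilon}$ cells.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $d\in\{2,3\}$. There is $s_\Omega\in(0,\frac12]$, equal to $\frac12$ if $d=2$ or if $\Omega$ is convex, such that the following holds for each fixed $s\in(0,s_\Omega)$. For large $k$ there is an explicit space $V_k\subset V_0$ of piecewise polynomials of degree $O(\log k)$ on a $\kappa$-regular mesh of prisms, with dimension and size $O(k^n)$ and with $\kappa$ independent of $k$, such that
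\begin{equation}\label{eq:approx}
\min_{y\in V_k}\|F-\cA y\|\lesssim k^{-s}\|F\|_{H^s(Q)^n\times H^s(\Omega)^n}.
\end{equation}
If $X$ is piecewise polynomial of fixed degree on a shape-regular simplicial mesh whose cells have diameter at least $h$, then $Y_k=V_k\cap V_T$ satisfies
\begin{equation}\label{eq:stable}
\gamma(X,Y_k)^2\ge1-C(kh)^{-2s}.
\end{equation}
\end{theorem}

Taking $k$ to be a large multiple of $1/h$ gives the threshold.

\begin{corollary}
Let $d\in\{2,3\}$, and let $X$ be the space of piecewise polynomials of fixed degree on a quasi-uniform mesh with $N$ simplices. Uniformly stable test spaces of size $O(N)$ on $\kappa$-regular meshes must have order at least $c\log N$, and they exist with order at most $C\log N$.
\end{corollary}

The corollary does not extend to locally refined trial meshes.

\begin{theorem}\label{thm:local}
Let $d\ge2$. There are bisection meshes of $Q$ with $N_m\to\infty$ simplices whose spaces $X_m$ of piecewise constants have the following property. Fix $\gamma_0\in(0,1)$ and $\kappa$. Let $Y\subset V_T$ be piecewise polynomial of any degree $p\ge1$ on a mesh $\cT$ in which the diameter of each cell is at most $\kappa$ times its inradius. If $\gamma(X_m,Y)\ge\gamma_0$ and $m$ is large, then
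\[
p^n\#\cT\gtrsim N_m\log N_m .
\]
\end{theorem}

We do not claim that the exponents $1/6$ and $\varepsilon$, or the factor $\log N_m$, are sharp. The results concern conforming test spaces and say nothing against stability in mesh-dependent norms.

\subsection{Analysis of finite element functions with bounded residual}
The lower bounds follow from the next result. It says that some plane wave is almost orthogonal to every finite element function with bounded residual.

\begin{proposition}\label{prop:key}
Let $d\ge2$, and fix $\kappa$ and an open set $Q_0\Subset Q$. In each of the two cases below there is $\xi$ with $k\le|\xi|\le2k$ such that
\begin{equation}\label{eq:key}
|(v,be_\xi)_Q|\lesssim\eta\,\|b\|_\Lip\bigl(\|v\|_Q+\|\Box v\|_{H^{-1}(Q)}\bigr)
\end{equation}
for all $v\in S$ and all Lipschitz functions $b$ supported in $Q_0$.
\begin{enumerate}
\item[(i)] $S$ has order $p$ on a $\kappa$-regular mesh and size at most $(\lambda k)^n$, where $\lambda\ge1$, $0<\eta\le\frac12$ and $p(\lambda/\eta)^3\le c\log k$. Here $c>0$ depends only on $Q$ and $Q_0$.
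\item[(ii)] $S$ is piecewise polynomial of fixed degree $p$ on an $\cE$-mesh with at most $k^{n+\varepsilon_0}$ cells, $\cE$ is fixed, $k$ is large, and $\eta=k^{-\varepsilon_0}$. Here $\varepsilon_0\in(0,1)$ depends only on $d$, $p$ and $\#\cE$.
\end{enumerate}
\end{proposition}

We may discard all $v$ with $\Box v\notin H^{-1}(Q)$. We first prove three local lemmas, whose constants depend only on $d$. Balls about the origin are denoted by $B_r$ in $\R^d$ and by $\fB_r$ in $\R^n$.

\begin{lemma}\label{lem:uc}
Let $\mu\ge1$, $\ell\ge1$ and $\rho=e^{-\ell}$. There are a constant $C_1$, a number $\tau\simeq\sqrt\ell$, and a function $\psi(t,x)=\psi_0(t)1_{B_1}(x)$ with $0\le\psi_0\le1$ and $1\lesssim\int\psi_0\le2$, supported in $W=(-\tau,\tau)\times B_4$, such that for $|\xi|\le2\mu$ and $v\in L^2(W)$,
\[
|(v,\psi e_\xi)_W|\lesssim e^{-\mu}\|v\|_W+e^{C_1\mu\ell}\bigl(\|v\|_{L^1(W_\rho)}+\|\Box v\|_{H^{-1}(W)}\bigr).
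\]
Here $W_\rho=(-\tau,\tau)\times B_\rho$.
\end{lemma}
\begin{proof}
Let $\tau\ge3$. Take $\chi\in C_c^\infty(-\tau,\tau)$ with values in $[0,1]$, equal to one on $[1-\tau,\tau-1]$, and with $|\chi'|+|\chi''|\lesssim1$. Put $G(\zeta)=(\mu/\pi)^{1/2}e^{-\mu\zeta^2}$. For fixed $|t_0|\le1$ define
\[
U(s,x)=\int G(t_0+is-t)\chi(t)v(t,x)\,dt,\qquad(s,x)\in\fB_4 .
\]
At the argument $t_0+is-t$ we have $|G|+|G'|\lesssim e^{17\mu}e^{-\mu(t-t_0)^2/2}$. Integration by parts gives
\[
\Delta_{s,x}U=-\int G\chi\,\Box v\,dt+\int(G\chi''-2G'\chi')v\,dt .
\]
In the second integral $|t-t_0|\ge\tau-2$. Writing $\Box v$ as a divergence in the first one, we get
\[
\|\Delta_{s,x}U\|_{H^{-1}(\fB_4)}\lesssim E:=e^{17\mu}\bigl(\|\Box v\|_{H^{-1}(W)}+e^{-\mu(\tau-2)^2/4}\|v\|_W\bigr).
\]
Hence $U=U_0+U_1$, where $U_0$ is harmonic and $\|U_1\|_{H^1(\fB_4)}\lesssim E$. The definition of $U$ and the mean value property yield
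\[
\|U_0\|_{\fB_4}\lesssim e^{17\mu}\|v\|_W+E,\qquad
\|U_0\|_{\fB_{\rho/2}}\lesssim\rho^{-n/2}\bigl(e^{17\mu}\|v\|_{L^1(W_\rho)}+E\bigr).
\]
Expand $U_0$ in homogeneous harmonic polynomials, which are orthogonal on every ball. Splitting the expansion at degree $j$ gives
\[
\|U_0\|_{\fB_2}\le(4/\rho)^{j+n/2}\|U_0\|_{\fB_{\rho/2}}+2^{-j}\|U_0\|_{\fB_4}.
\]
Choose $j=\lceil26\mu\rceil$, so that $2^{-j}e^{17\mu}\le e^{-\mu}$. The terms $\|v\|_{L^1(W_\rho)}$ and $E$ are then multiplied by at most $e^{C\mu\ell}$. Choose $\tau=C'\sqrt\ell$ so large that the resulting coefficient of $\|v\|_W$ is $O(e^{-\mu})$. Interior estimates for $U_0$ and the trace theorem for $U_1$ now bound $\|U(s,\cdot)\|_{B_1}$, for $|s|\le1$, by the right-hand side in the lemma.

Finally take $s=|\xi|/(2\mu)$. Then $G(t_0+is-t)=e^{\mu s^2}G(t-t_0)e^{i|\xi|(t-t_0)}$, and so
\[
\Bigl|\int G(t-t_0)\chi(t)e^{i|\xi|t}v(t,x)\,dt\Bigr|\le|U(s,x)| .
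\]
Integration over $x\in B_1$ and $|t_0|\le1$ proves the claim with $\psi_0(t)=\chi(t)\int_{-1}^1G(t-t_0)\,dt_0$.
\end{proof}

The second lemma reduces the number of relevant unknowns in a cell from $p^{d+1}$ to $p^d$. This is what makes the threshold sharp.

\begin{lemma}\label{lem:trefftz}
Let $\mathbb T_p$ be the space of polynomials $P$ of degree at most $p$ with $\Box P=0$. Then $\dim\mathbb T_p\lesssim p^d$. If $K\subset\R^n$ is convex, with diameter at most $R$ and inradius at least $\delta$, then every polynomial $P$ of degree at most $p$ satisfies
\[
\dist_{L^2(K)}(P,\mathbb T_p)\le C^pR^2\delta^{-1}\|\Box P\|_{H^{-1}(K)} .
\]
\end{lemma}
\begin{proof}
By John's theorem there are affine coordinates $\zeta$ in which $\fB_1\subset K\subset\fB_n$. The linear part of $\zeta\mapsto z$ has singular values in $[\delta/n,R]$. After a rotation, $\Box=a_1(\partial_1^2+L')$, where $|a_1|\ge R^{-2}$ and $L'=\sum_{j\ge2}a_j\partial_j^2$ with $|a_j|\le1$. Let $I_1$ denote integration in $\zeta_1$ from $0$. Then
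\[
\mathcal Sq=a_1^{-1}\sum_{i\ge0}(-1)^iI_1^{2i+2}(L')^iq
\]
satisfies $\Box\mathcal Sq=q$, and it maps homogeneous polynomials of degree $m$ to homogeneous polynomials of degree $m+2$. In particular $\Box$ maps the polynomials of degree $p$ onto those of degree $p-2$, which gives the dimension bound.

In the norm $\|\sum c_\alpha\zeta^\alpha\|=\sum|c_\alpha|\alpha!$, the operators $I_1$ and $\partial_j$ have norm at most one. Also $n^{-m}m!\le\alpha!\le m!$ for $|\alpha|=m$. Hence $\mathcal S$ has norm at most $C^pR^2$ with respect to $\sum|c_\alpha|$. On polynomials of degree $p$, this last norm is equivalent, up to factors $C^p$, to the norms of $L^2(\fB_n)$, $H^1(\fB_1)$ and $L^2(\fB_1;(1-|\zeta|^2)d\zeta)$. Thus $\|\mathcal Sq\|_K\le C^pR^2\|q\|_K$. Testing $q$ with $(1-|\zeta|^2)_+q$ gives $\|q\|_K\le C^p\delta^{-1}\|q\|_{H^{-1}(K)}$. Apply both bounds to $q=\Box P$, and note that $P-\mathcal Sq\in\mathbb T_p$.
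\end{proof}

\begin{lemma}\label{lem:window}
In the setting of Lemma~\ref{lem:uc}, let $S$ have order $p\le\mu$ on a mesh of $W$, and suppose that $m$ cells meet $W_\rho$. For a large constant $C_2$ put $\Lambda=e^{C_2\mu\ell}$ and
\[
\|v\|_*^2=\|v\|_W^2+\Lambda^2\|\Box v\|_{H^{-1}(W)}^2,\qquad
\alpha(\xi)=\sup_{v\in S}\frac{|(v,\psi e_\xi)_W|}{\|v\|_*}.
\]
Then the mean of $\alpha(\xi)^2$ over $\mu\le|\xi|\le2\mu$ is $\lesssim e^{-2\mu}+m(p/\mu)^d$.
\end{lemma}
\begin{proof}
Since $\alpha\lesssim1$, we may assume $m\le\mu^d$. Consider only the $m$ cells that meet $W_\rho$. Call such a cell thin if its inradius is below $\delta=e^{-C_3\mu\ell}$. The thin cells have total volume $\lesssim\mu^d\tau^d\delta$. For large $C_3$, the Cauchy--Schwarz inequality shows that they contribute $\lesssim e^{-\mu-C_1\mu\ell}\|v\|_W$ to $\|v\|_{L^1(W_\rho)}$.

Define $S_0\subset S$ by imposing conditions on each remaining cell $K$. If $S|_K$ is polynomial, require $v\perp\mathbb T_p$ in $L^2(K)$. Otherwise require $v|_K=0$. The codimension of $S_0$ is $r\lesssim mp^d$. For $v\in S_0$, Lemma~\ref{lem:trefftz} and $p\le\mu$ show that these cells contribute at most $e^{C\mu\ell}\|\Box v\|_{H^{-1}(W)}$ to $\|v\|_{L^1(W_\rho)}$. So for large $C_2$, Lemma~\ref{lem:uc} gives
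\[
|(v,\psi e_\xi)_W|\lesssim e^{-\mu}\|v\|_*\qquad\text{for }v\in S_0,\ |\xi|\le2\mu .
\]
Let $v_1,\dots,v_r$ be an orthonormal basis of the complement of $S_0$ with respect to $\|\cdot\|_*$. Then
\[
\alpha(\xi)^2\lesssim e^{-2\mu}+\sum_{i=1}^r|(v_i,\psi e_\xi)_W|^2 .
\]
By Cauchy--Schwarz in $t$ and Plancherel's theorem in $x$, we have $\int_{\R^d}|(v_i,\psi e_\xi)_W|^2d\xi\lesssim\|v_i\|_W^2\le1$. Division by the volume of the annulus completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first localize. Let $W\ni0$ be a bounded open set and let $\psi\ge0$ be supported in $W$ with $\int\psi\simeq1$. Suppose that $Q_0+LW\subset Q$, and put $v_z(z')=v(z+Lz')$. The average of $b(z-Lz')$ against $\psi(z')$ differs from $b(z)$ by at most $L\diam(W)\|b\|_\Lip$. Therefore
\begin{equation}\label{eq:loc}
|(v,be_\xi)_Q|\lesssim\|b\|_\Lip\Bigl(\int_{Q_0}|(v_z,\psi e_{L\xi})_W|\,dz+L\diam(W)\|v\|_Q\Bigr).
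\end{equation}
Writing $\Box v$ as a divergence and using Fubini's theorem, we also get
\begin{equation}\label{eq:sum}
\int_{Q_0}\|v_z\|_W^2\,dz\le|W|\,\|v\|_Q^2,\qquad
\int_{Q_0}\|\Box v_z\|_{H^{-1}(W)}^2\,dz\le|W|\,L^2\|\Box v\|_{H^{-1}(Q)}^2 .
\end{equation}

\emph{Case (i).} Put
\[
q=\lambda/\eta\ge2,\qquad\theta=q^2(1+\log q),\qquad\mu=p\theta,\qquad\rho=\frac1{\lambda\theta},\qquad L=\frac\mu k ,
\]
and take $W$, $\psi$, $\Lambda$ from Lemmas~\ref{lem:uc} and~\ref{lem:window}. Then $\tau^2\simeq\ell\simeq1+\log q$ and $\mu\ell\lesssim pq^3\le c\log k$. For small $c$ it follows that $\Lambda L\le1$, $L\diam W\le\eta$ and $Q_0+LW\subset Q$.

Let $m_z$ be the number of cells that meet $z+LW_\rho$, and put $N=\#\cT$. The bound on the size gives $LN^{1/n}\le\lambda\theta=1/\rho$. By the inequalities of H\"older and Minkowski,
\begin{align*}
\int_{Q_0}m_z\,dz&\lesssim\sum_{K\in\cT}(\diam K+\rho L)^d(\diam K+\tau L)\\
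&\le(\kappa^{1/n}+\rho LN^{1/n})^d(\kappa^{1/n}+\tau LN^{1/n})\lesssim\tau\lambda\theta .
\end{align*}
Let $\alpha_z$ be the function of Lemma~\ref{lem:window} for the space $\{v_z:v\in S\}$. Averaging over $k\le|\xi|\le2k$, we find one $\xi$ with
\[
|W|\int_{Q_0}\alpha_z(L\xi)^2\,dz\lesssim\tau e^{-2\theta}+\tau^2\lambda\theta^{1-d}\lesssim\eta^2 .
\]
The last step is where $d\ge2$ is used. Now insert $|(v_z,\psi e_{L\xi})_W|\le\alpha_z(L\xi)\|v_z\|_*$ into \eqref{eq:loc}. The Cauchy--Schwarz inequality, \eqref{eq:sum} and $\Lambda L\le1$ give \eqref{eq:key}.

\emph{Case (ii).} Since $d\ge2$, there is a unit vector $\omega\in\R^d$ such that $\zeta=(-1,\omega)$ is orthogonal to no direction in $\cE$. The operator
\[
\cL=\prod_{e\in\cE}\bigl((i\zeta\cdot e)^{-1}\partial_e\bigr)^{p+1}
\]
has order $m=(p+1)\#\cE$ and satisfies $\cL e_{R\omega}=R^me_{R\omega}$. Near any point that is not one of its vertices, a cell $K$ is invariant under small translations in some direction $e\in\cE$. There $\partial_e^{p+1}(1_Kv)=0$. Hence
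\begin{equation}\label{eq:vertex}
(v,\cL\varphi)=0\quad\text{for every test function $\varphi$ that vanishes near all vertices.}
\end{equation}
Put
\[
\varepsilon_0=\frac1{(n+3)(m+1)+2},\qquad R=k^{\varepsilon_0},\qquad M=R^{n+3},\qquad L=R/k,\qquad\xi=k\omega .
\]
Take $W=\fB_2$ and $0\le\psi\in C_c^\infty(\fB_1)$ with $\int\psi=1$. Let $\phi$ be the retarded solution of $\Box\phi=\psi e_{R\omega}$ in $\R^n$. The energy estimate gives $\|\phi\|_{H^j(W)}\lesssim R^j$.

Suppose that $z+LW$ contains at most $M$ vertices. After rescaling, $\fB_2\setminus\fB_1$ contains a closed spherical shell of width $\simeq1/M$ without vertices. Let $\chi$ be a smooth cut-off that passes from $1$ to $0$ across this shell. Then $\psi e_{R\omega}-\Box(\chi\phi)$ is supported in the shell, and \eqref{eq:vertex} gives
\[
|(v_z,\cL(\psi e_{R\omega}))_W|=|\langle\Box v_z,\cL(\chi\phi)\rangle|\lesssim M^{m+1}\|\Box v_z\|_{H^{-1}(W)} .
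\]
Since $R^{-m}\cL(\psi e_{R\omega})=\psi e_{R\omega}+O(1/R)$, we obtain
\[
|(v_z,\psi e_{R\omega})_W|\lesssim R^{-1}\|v_z\|_W+M^{m+1}\|\Box v_z\|_{H^{-1}(W)} .
\]
The remaining points $z$ form a set of measure $\lesssim k^{n+\varepsilon_0}L^n/M=R^{-2}$. For them we use the trivial bound by $\|v_z\|_W$. As $LM^{m+1}=R^{-1}$, the estimates \eqref{eq:loc} and \eqref{eq:sum} give \eqref{eq:key} with $\eta=1/R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
For a real amplitude $a$ and $\varphi=k^{-1}ae_\xi$, the field $w=(\partial_t\varphi,\nabla\varphi)$ satisfies
\begin{equation}\label{eq:beam}
\cA_0w=(\Box\varphi,0),\qquad\Box\varphi=k^{-1}\bigl(\Box a-2i(|\xi|\partial_ta+\xi\cdot\nabla a)\bigr)e_\xi .
\end{equation}
Fix $0\ne a\in C_c^\infty(Q_0)$. Suppose that $k$ is large and that \eqref{eq:key} holds for the first components of $Y$. Then $\|w\|_Q\simeq1$, $\|w\|_{H^1(Q)}\lesssim k$, and $\Box\varphi=be_\xi$ with $\|b\|_\Lip\lesssim1$. By \eqref{eq:key} and \eqref{eq:scalar}, every $y=(v,\sigma)\in Y$ satisfies
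\[
|(w,\cA_0y)_Q|=|(\Box\varphi,v)_Q|\lesssim\eta\|\cA_0y\|_Q .
\]
Replacing $w$ by its best approximation in $X$, we get
\begin{equation}\label{eq:gam}
\gamma(X,Y)\lesssim\eta+kh .
\end{equation}
This is trivial if $kh$ is not small, because $\gamma\le1$.

For (i), take $\eta=C_4(\lambda^3p/\log(1/h))^{1/6}$ with a large constant $C_4$. We may assume $\eta\le\frac12$. Put $k=\eta/h$. Since $\eta\ge h^{1/2}$, we have $\log k\ge\frac12\log(1/h)$. Proposition~\ref{prop:key}(i) applies with $\lambda/\eta$ in place of $\lambda$, because
\[
p\lambda^3\eta^{-6}=C_4^{-6}\log(1/h)\le c\log k .
\]
So \eqref{eq:gam} gives $\gamma\lesssim\eta$.

For (ii), take $\varepsilon=\varepsilon_0/(n+2)$ and $k=h^{\varepsilon-1}$. Then $h^{-n-\varepsilon}\le k^{n+\varepsilon_0}$, and \eqref{eq:gam} gives $\gamma\lesssim k^{-\varepsilon_0}+h^\varepsilon\lesssim h^\varepsilon$. \qed

\begin{remark}[Second-order form]
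The same bounds hold for the form $\mathcal B(U,v)=(\nabla U,\nabla v)_Q-(\partial_tU,\partial_tv)_Q$. Here $U,v\in H^1(Q)$ vanish on $J\times\partial\Omega$, and $U(0)=v(T)=0$. Resolution now means $\dist_{H^1}(U,X)\lesssim h\|U\|_{H^2}$. We take the weakest test norm for which $\mathcal B$ is bounded, namely $\sup_U|\mathcal B(U,v)|/\|\nabla_zU\|_Q$. It controls $\|\Box v\|_{H^{-1}(Q)}$. It also controls $\|v\|_Q$, as one sees by solving $\Box U=v$ with zero initial values. The proof above then applies with $\varphi$ in place of $w$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:upper}}
Let $(\nu_j^2,\phi_j)$ be the orthonormal Dirichlet eigenpairs of $-\Delta$, and let $E_k$ be the span of the $\phi_j$ with $\nu_j\le k$. We use the shift theorem on Lipschitz polygons and polyhedra \cite{Dau}, combined with interpolation: there is $\alpha\in(\frac12,1)$ such that
\begin{equation}\label{eq:shift}
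\Bigl\|\sum c_j\phi_j\Bigr\|_{H^{1+s'}(\Omega)}^2\lesssim\sum\nu_j^{2+2s'}|c_j|^2\qquad\text{for }0\le s'\le\alpha .
\end{equation}
On convex domains any $\alpha<1$ is admissible. Put $s_\Omega=\frac12$ for $d=2$ and $s_\Omega=\min\{\frac12,2\alpha-1\}$ for $d=3$.

\emph{The space.} Let $\Sigma$ be the set of corners ($d=2$) or the union of the closed edges ($d=3$) of $\Omega$. For a small constant $\theta\le\frac1{16}$ and a large constant $C_0$, put
\[
p=\lceil C_0\log k\rceil,\qquad H=\theta p/k,\qquad r=k^{-1-(1+s)/\alpha}.
\]
Refine a triangulation of $\Omega$ by bisection until $\diam K\le\min\{H,\theta\max(r,\dist(K,\Sigma))\}$ for every simplex $K$. The resulting mesh $\cT_x$ has $\diam K\gtrsim r$. Summing over the generations gives
\[
\#\cT_x\lesssim H^{-2}+\log k\quad(d=2),\qquad\#\cT_x\lesssim H^{-3}+r^{-1}\quad(d=3).
\]
For $d=3$ we have $1+s<2\alpha$, so $r^{-1}$ is a power of $k$ below $k^3$. Thus $\#\cT_x\lesssim H^{-d}$ in both cases.

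Divide $J$ into $\lceil T/H\rceil$ equal intervals, and let $S^p_t$ be the continuous piecewise polynomials of degree $p$ on them. Let $S_0^p\subset H_0^1(\Omega)$ and $RT_p\subset H(\dv;\Omega)$ be the Lagrange and Raviart--Thomas spaces on $\cT_x$. We set
\[
V_k=S_t^p\otimes(S_0^p\times RT_p)\subset V_0 .
\]
The mesh has $O(H^{-n})$ prisms of diameter $O(H)$, and the total degree is at most $2p+1$. This gives the stated regularity, size and dimension.

\begin{lemma}\label{lem:space}
There are linear maps $I\colon E_k\to S_0^{p-1}$ and $\bI\colon H(\dv;\Omega)\to RT_p$ such that, with norms in $L^2(\Omega)$,
\begin{align}
k\|\phi-I\phi\|+\|\nabla(\phi-I\phi)\|&\lesssim k^{-1-s}\|\nabla\phi\|\le k^{-s}\|\phi\|&&\text{for }\phi\in E_k,\label{eq:I}\\
k\|\sigma-\bI\sigma\|+\|\dv(\sigma-\bI\sigma)\|&\lesssim k^{-s}\|\sigma\|&&\text{for }\sigma\in\nabla E_k,\label{eq:II}\\
\dv\bI\sigma=0,\qquad\|\sigma-\bI\sigma\|&\lesssim k^{-s}\|\sigma\|_{H^s(\Omega)}&&\text{if }\dv\sigma=0.\label{eq:III}
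\end{align}
\end{lemma}
\begin{proof}
Let $\phi=\sum c_j\phi_j\in E_k$. We put $I\phi=\sum_a\chi_aP_a$, where $\chi_a$ is the hat function of the vertex $a$ and $P_a$ is a polynomial chosen as follows.

If $\dist(a,\Sigma)\le r$, put $P_a=0$. Let $\Omega_r$ be the $r$-neighbourhood of $\Sigma$ in $\Omega$. H\"older's inequality, the Sobolev embedding in the two variables transversal to $\Sigma$, and \eqref{eq:shift} give
\[
\|\nabla\phi\|_{\Omega_{Cr}}\lesssim r^\alpha\|\phi\|_{H^{1+\alpha}(\Omega)}\lesssim(kr)^\alpha\|\nabla\phi\|=k^{-1-s}\|\nabla\phi\| .
\]
The Friedrichs inequality gives $\|\phi\|_{\Omega_{2r}}\lesssim r\|\nabla\phi\|_{\Omega_{Cr}}$. Since $|\nabla\chi_a|\lesssim1/r$ and $kr\le1$, the sum of the functions $\chi_a\phi$ over these vertices obeys the bound in \eqref{eq:I}.

For the other vertices put $\varrho=\min\{H,\theta\dist(a,\Sigma)\}$. The support of $\chi_a$ lies in $B(a,\varrho)$. For small $\theta$, the intersection of $B(a,4\varrho)$ with $\Omega$ is the whole ball or its intersection with a half-space. The function
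\[
\Phi(x_0,x)=\sum c_j\cosh(\nu_jx_0)\phi_j(x)
\]
is harmonic in $\R\times\Omega$ and vanishes on the boundary. By odd reflection it is harmonic in the ball of radius $4\varrho$ about $(0,a)$, where its $L^2$ norm is $\lesssim e^{4k\varrho}\|\phi\|\le e^{p/4}\|\phi\|$. Let $P_a$ be its Taylor polynomial of degree $p-2$ at $(0,a)$, restricted to $x_0=0$. The expansion in harmonic polynomials and interior estimates give
\[
\|\phi-P_a\|_{W^{1,\infty}(B(a,\varrho)\cap\Omega)}\lesssim r^{-1-n/2}\,2^{-p}e^{p/4}\|\phi\| .
\]
If $a\in\partial\Omega$, then $P_a$ is odd with respect to the face containing $a$. Hence $I\phi\in S_0^{p-1}$. These vertices contribute at most $k^Ce^{-p/3}\|\phi\|$ in total, which proves \eqref{eq:I} for large $C_0$.

Let $\Pi_p$ be the $L^2$ projection onto piecewise polynomials of degree $p$. Let $\bI\sigma$ be the $L^2$-best approximation of $\sigma$ in $RT_p$ subject to $\dv\bI\sigma=\Pi_p\dv\sigma$. The degree-robust bound of Ern, Gudi, Smears and Vohral\'ik \cite{EGSV} states that, with a constant depending only on shape regularity,
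\[
\|\sigma-\bI\sigma\|^2\lesssim\sum_{K\in\cT_x}\Bigl(\dist_{L^2(K)}(\sigma,RT_{p-1}(K))^2+\frac{(\diam K)^2}{p^2}\|(1-\Pi_{p-1})\dv\sigma\|_K^2\Bigr).
\]
For $\sigma=\nabla\phi$, compare $\sigma$ with $\nabla I\phi$ and $\dv\sigma=\Delta\phi\in E_k$ with $I\Delta\phi$. Since $H/p\le1/k$ and $\|\Delta\phi\|\le k\|\sigma\|$, the bound \eqref{eq:I} gives \eqref{eq:II}. For $\dv\sigma=0$, the standard estimate $\|(1-\Pi_{p-1})\sigma\|_K\lesssim(\diam K/p)^s|\sigma|_{H^s(K)}$, see \cite{BaS}, gives \eqref{eq:III}.
\end{proof}

\emph{Splitting the data.} Write $F=(F_0,w_0)$ with $F_0=(f,g)$, and normalize its $H^s$ norm to one. Let $P_k$ and $P_\perp$ be the orthogonal projections of $L^2(\Omega)^n$ onto $E_k\times\nabla E_k$ and $\{0\}\times(\nabla H_0^1(\Omega))^\perp$. Then
\begin{equation}\label{eq:tail}
\|P_\perp w\|_{H^s(\Omega)}+k^s\|(1-P_k-P_\perp)w\|_\Omega\lesssim\|w\|_{H^s(\Omega)} .
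\end{equation}
For the first component of $w=(v,\sigma)$, this follows from $H^s=[L^2,H_0^1]_s$. For the second, write $\sigma=\nabla\phi+\sigma_\perp$ with $\phi=\sum c_j\phi_j$. Then $\sum\nu_j^{2+2s}|c_j|^2\simeq\|\dv\sigma\|_{H^{s-1}}^2\lesssim\|\sigma\|_{H^s}^2$, and \eqref{eq:shift} applies.

Let $C_k$ truncate the cosine series in time at frequency $k$, and let $\Pi_t$ be the $L^2(J)$ projection onto $\partial_tS_t^p$. Both approximate $H^s(J)$ functions with error $O(k^{-s})$. By \eqref{eq:tail}, $F$ is within $O(k^{-s})$ of the sum of
\[
F^1=(C_kP_kF_0,\,P_kw_0)\qquad\text{and}\qquad F^2=(\Pi_tP_\perp F_0,\,P_\perp w_0).
\]

\emph{The stationary part.} The function $P_\perp w_0+\int_0^t\Pi_tP_\perp F_0$ has the form $(0,\sigma)$ with $\dv\sigma=0$. Put $y^2=(0,\bI\sigma)\in V_k$. Then \eqref{eq:III} and \eqref{eq:tail} give $\|F^2-\cA y^2\|\lesssim k^{-s}$.

\emph{The propagating part.} On $E_k\times\nabla E_k$ we have $\cA_0=\partial_t-B$, where $B(v,\sigma)=(\dv\sigma,\nabla v)$ is skew-adjoint with norm at most $k$. So $\cA y=F^1$ is an ordinary differential equation in this space, and $\sup_t\|y(t)\|_\Omega\lesssim1$. The $j$th time derivative of its source is bounded by $Ck^{j+1/2}$. By induction,
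\[
\sup_t\|\partial_t^jy(t)\|_\Omega\lesssim(j+1)k^j\le(2k)^j .
\]
Put $\tilde y=y(0)+\int_0^t\Pi_t\partial_ty$. Taylor's formula on each interval gives
\[
\|y-\tilde y\|_{H^1(J;L^2)}\lesssim k\,(2kH)^p/p!\le k(2e\theta)^p\le k2^{-p}.
\]
For large $C_0$ it follows that $\|F^1-\cA\tilde y\|\lesssim k^{-s}$, and that $\|\tilde y\|_Q+\|\tilde y(0)\|_\Omega+k^{-1}\|\partial_t\tilde y\|_Q\lesssim1$. Put $y^1=(I,\bI)\tilde y\in V_k$. The maps $I$ and $\bI$ commute with $\partial_t$, so \eqref{eq:I} and \eqref{eq:II} give $\|\cA(\tilde y-y^1)\|\lesssim k^{-s}$. Thus $y^1+y^2$ satisfies \eqref{eq:approx}.

\emph{Stability.} If $w_0=0$, then $y^1+y^2$ vanishes at $t=0$. Since $V_k$ is invariant under $\cR$, we obtain
\[
\dist(w,\cA_0Y_k)\lesssim k^{-s}\|w\|_{H^s(Q)} .
\]
For $w\in X$ and $s<\frac12$, the standard inverse inequality $\|w\|_{H^s(Q)}\lesssim h^{-s}\|w\|_Q$ holds. Together with $\|Pw\|_Q^2=\|w\|_Q^2-\dist(w,\cA_0Y_k)^2$, this proves \eqref{eq:stable}. \qed

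\subsection{Proof of Theorem~\ref{thm:local}}
After applying $\cR$, we may assume that the test functions vanish at $t=0$ instead of $t=T$. After a translation and a dilation, we may assume that $T>3$ and $[-3,3]^d\subset\Omega$.

\emph{The trial meshes.} Let $\delta=2^{-m}$. For $\epsilon\in\{0,1\}^m$ consider the line
\[
x_2=l_\epsilon(x_1)=\sum_{j=1}^m\epsilon_j2^{-j}(x_1-j/m).
\]
These lines have two properties.

First, the set $Z=\bigcup_\epsilon\{0\le x_1\le1,\ |x_2-l_\epsilon(x_1)|\le\delta\}$ and its $\delta$-neighbourhood have area $O(1/m)$. Indeed, if $|x_1-i/m|\le1/m$, the terms with $j\ge i$ add up to at most $2^{2-i}/m$ in modulus. The section at $x_1$ is therefore covered by $2^{i-1}$ intervals of length $O(2^{-i}/m+\delta)$. Integration in $x_1$ gives the claim.

Second, for $x_1\ge1+\beta$ with $\beta>0$, distinct lines are at least $\beta\delta$ apart in $x_2$. Indeed, the weights $x_1-j/m\ge\beta$ decrease in $j$. If $j$ is the first index at which two sequences differ, the difference is at least $(x_1-j/m)(2^{-j}-\sum_{j<i\le m}2^{-i})\ge\beta\delta$.

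Put $E=(0,3)\times Z\times(-1,1)^{d-2}$ and $h=\delta^4$. Bisect a triangulation of $Q$ until all simplices meeting $E$ have diameter at most $h$. Summing over the generations gives $\delta h^{-n}\lesssim N_m\lesssim h^{-n}/m$. Hence $N_m\to\infty$ and
\begin{equation}\label{eq:count}
N_m\log N_m\lesssim h^{-n}.
\end{equation}

\emph{One beam for each line.} Let $\beta\in(0,\frac12]$ and $k=\beta/h$. Let $\omega$ be the unit vector along the line $l_\epsilon$ in the $(x_1,x_2)$-plane with $\omega_1>0$, and put $\xi=k\omega$. Fix nonzero smooth functions $a_1$, $a_2$, $a_3$ with compact support in $(0,\frac12)$, $(-\frac12,\frac12)$ and $(-1,1)^{d-2}$, where $a_3=1$ if $d=2$. Let $\chi(x_1)$ decrease smoothly from $1$ to $0$ on $[1+\beta,1+2\beta]$, with $|\chi^{(j)}|\lesssim\beta^{-j}$. Define $w$ and $\varphi$ as in \eqref{eq:beam}, with $a=\chi a_*$ and
\[
a_*=a_1(x_1-\omega_1t)\;a_2\Bigl(\frac{x_2-l_\epsilon(x_1)}{\beta\delta}\Bigr)\,a_3(x_3,\dots,x_d).
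\]
The function $w$ vanishes near $t=T$ and near $J\times\partial\Omega$, and its support within $\{x_1\le1\}$ lies in $\overline E$. For $m$ large in terms of $\beta$, and with constants independent of $\beta$,
\[
\|w\|_Q\simeq(\beta\delta)^{1/2},\qquad\|w\|_{H^1(Q)}\lesssim k\|w\|_Q,\qquad\|w\|_{\{x_1>1\}}\lesssim\beta^{1/2}\|w\|_Q .
\]
Hence $\dist(w,X_m)\lesssim\beta^{1/2}\|w\|_Q$. Fix $\beta$ as a small multiple of $\gamma_0^2$. From now on constants may depend on $\gamma_0$.

Stability gives $y=(v,\sigma)\in Y$ with $\|\cA_0y\|_Q=1$ and $|(w,\cA_0y)_Q|\gtrsim\delta^{1/2}$. Since $y(0)=0$, integration by parts gives $|(\Box\varphi,v)_Q|\gtrsim\delta^{1/2}$, and $\|v\|_Q\lesssim1$. As $(\partial_t+\omega\cdot\nabla)a_*=0$, formula \eqref{eq:beam} reads
\[
\Box\varphi=b_\epsilon e_\xi+k^{-1}(\Box a)e_\xi,\qquad b_\epsilon=-2i\omega_1\chi'a_* .
\]
The last term has norm $O(\delta^2\delta^{1/2})$. If $\Pi$ is the $L^2$ projection onto piecewise polynomials of degree $p$ on $\cT$, we conclude that $\|\Pi(b_\epsilon e_\xi)\|_Q^2\gtrsim\delta$. Summing over the $1/\delta$ lines, with $\xi$ depending on $\epsilon$, gives
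\begin{equation}\label{eq:need}
\sum_\epsilon\|\Pi(b_\epsilon e_\xi)\|_Q^2\gtrsim1 .
\end{equation}
By the second property of the lines, the supports $S_\epsilon$ of the $b_\epsilon$ are disjoint. Moreover $|b_\epsilon|+|\partial_tb_\epsilon|\lesssim1$.

\emph{Coarse cells do not contribute.} Let $r_K$ be the inradius of $K\in\cT$, and let $\theta\in(0,1)$ and $M\ge1$. Let $G$ be the union of the cells with $r_K\le Mp/k$ and of the layers $\{z\in K:\dist(z,\partial K)<\theta r_K\}$ in the other cells. By convexity,
\[
|G|\lesssim\#\cT\,(Mp/k)^n+\theta .
\]
In a cell with $r_K>Mp/k$, take a cut-off $\zeta$ that equals one outside the layer, vanishes within distance $\theta r_K/2$ of $\partial K$, and has gradient $O(1/(\theta r_K))$. A polynomial $P$ of degree $p$ satisfies the Legendre inequality
\[
\int_{t_1}^{t_2}(t-t_1)(t_2-t)|P'|^2\,dt\le p(p+1)\int_{t_1}^{t_2}|P|^2\,dt .
\]
Applying it on each segment of $K$ parallel to the time axis gives $\|\zeta\partial_tP\|_K\lesssim p(\theta r_K)^{-1}\|P\|_K$. One integration by parts in $t$ therefore yields
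\[
|(P,\zeta b_\epsilon e_\xi)_K|\lesssim\bigl((\theta M)^{-1}+k^{-1}\bigr)\,|S_\epsilon\cap K|^{1/2}\,\|P\|_K .
\]
The remainder $(1-\zeta)b_\epsilon$ and the small cells are supported in $G$. Summing over $K$ and $\epsilon$, we get from \eqref{eq:need}
\[
1\lesssim\#\cT\,(Mp/k)^n+\theta+(\theta M)^{-2}+k^{-2}.
\]
Choose $\theta$ small and then $M$ large. For large $m$ this gives $p^n\#\cT\gtrsim k^n\gtrsim h^{-n}$, and \eqref{eq:count} completes the proof. \qed

\section{The least-squares finite element method}\label{sec:LS}
For a finite-dimensional space $V_h\subset V_0$, the method of \cite{FGK} computes the minimizer $u_h\in V_h$ of $\|F-\cA u_h\|$. Let $u=\cA^{-1}F$, and define the worst-case error
\[
\mathrm{err}_s(V_h)=\sup\bigl\{\|u-u_h\|_Q:\ F=(0,w_0),\ w_0\in C_c^\infty(\Omega)^n,\ \|w_0\|_{H^s(\Omega)}\le1\bigr\}.
\]
The benchmark is $D^{-s/n}$, the rate at which $D$ piecewise polynomials approximate functions in $H^s(Q)$.

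\begin{theorem}\label{thm:LS}
Let $d\ge2$, and fix $s>0$ and $\kappa$.
\begin{enumerate}
\item[(i)] There is $c_1>0$ such that, if $V_h$ has order $p\le c_1\log D$ and size $D$ on a $\kappa$-regular mesh, then
\[
\mathrm{err}_s(V_h)\gtrsim D^{-s/n}\bigl(p^{-1}\log D\bigr)^{s/3}.
\]
\item[(ii)] If $V_h$ is piecewise polynomial of fixed degree on an $\cE$-mesh $\cT$, with $\cE$ fixed, then $\mathrm{err}_s(V_h)\gtrsim(\#\cT)^{-s/(n+\varepsilon_0)}$.
\item[(iii)] If $d\in\{2,3\}$, $s<s_\Omega$ and $V_h=V_k$, then all data satisfy
\[
\|u-u_h\|_V\lesssim(\dim V_k)^{-s/n}\|F\|_{H^s(Q)^n\times H^s(\Omega)^n}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (iii) follows from \eqref{eq:approx} and Theorem~\ref{thm:FGK}.

For the lower bounds, fix $t_1\in(0,T)$ and a ball $B(x_0,3t_1)\subset\Omega$. Fix nonzero functions $a_0\in C_c^\infty(B(x_0,t_1))$ and $0\le\vartheta\in C_c^\infty(0,t_1)$, with $a_0$ real. Let $Q_0\Subset Q$ contain $\operatorname{supp}\vartheta\times B(x_0,2t_1)$. Suppose that \eqref{eq:key} holds for the first components of $V_h$.

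Define $w$ as in \eqref{eq:beam} with $a=a_0(x-t\xi/|\xi|)$. Then $\Box\varphi=O(1/k)$. Let $u=(v,\sigma)$ be the solution with $F=(0,w(0))$. We have $\|F\|\lesssim1$ and $\|w(0)\|_{H^s(\Omega)}\lesssim k^s$. By Theorem~\ref{thm:FGK} and the energy estimate, $u-w=O(1/k)$ in $L^2((0,t_1)\times\Omega)^n$. With $b=\vartheta a$ it follows that
\[
(v,be_\xi)_Q=-i\,\frac{|\xi|}k\int_Q\vartheta a^2+O(1/k).
\]
On the other hand $\|\cA u_h\|\le\|F\|$, so \eqref{eq:scalar} and \eqref{eq:key} give $|(v_h,be_\xi)_Q|\lesssim\eta$ for the first component $v_h$ of $u_h$. If $\eta$ is below a fixed constant and $k$ is large, then $\|u-u_h\|_Q\gtrsim1$. Hence $\mathrm{err}_s(V_h)\gtrsim k^{-s}$.

For (i), fix such an $\eta$, and take $\lambda=(c_1p^{-1}\log D)^{1/3}\ge1$ and $k=D^{1/n}/\lambda$. Then $\log k\gtrsim\log D$, and Proposition~\ref{prop:key}(i) applies for small $c_1$. For (ii), take $k=C(\#\cT)^{1/(n+\varepsilon_0)}$ with a large constant $C$.
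\end{proof}

Thus, in two or more space dimensions, no finite element of fixed order restores the optimal worst-case rate for rough data, and logarithmic degree does. For example, the initial value $v_0=1$ on the unit square belongs to $H^s(\Omega)$ for all $s<\frac12$. For this problem \cite{FGK} reports a rate of about $0.1$ in the number of unknowns, with uniform and with adaptive refinement. By Theorem~\ref{thm:LS}(iii), the spaces $V_k$ attain every rate below $1/6$.

\begin{thebibliography}{99}\small
\bibitem{BS} I.~Babu\v ska, S.~Sauter, Is the pollution effect of the FEM avoidable for the Helmholtz equation considering high wave numbers?, SIAM J. Numer. Anal. 34 (1997).
\bibitem{BaS} I.~Babu\v ska, M.~Suri, The $h$-$p$ version of the finite element method with quasiuniform meshes, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987).
\bibitem{BTW} P.~Brenner, V.~Thom\'ee, L.~Wahlbin, Besov Spaces and Applications to Difference Methods for Initial Value Problems, Lecture Notes in Math. 434, Springer, 1975.
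\bibitem{CDHL} J.~Cao, B.~D\"orich, M.~Hochbruck, B.~Li, Finite element exponential integration for rough solutions of nonlinear wave equations. Part I, arXiv:2607.16511.
\bibitem{Dau} M.~Dauge, Elliptic Boundary Value Problems on Corner Domains, Lecture Notes in Math. 1341, Springer, 1988.
\bibitem{DGS} L.~Diening, L.~Gehring, J.~Storn, Adaptive mesh refinement for arbitrary initial triangulations, Found. Comput. Math. (2025).
\bibitem{DSS} L.~Diening, R.~Stevenson, J.~Storn, A quasi-optimal space-time FEM with local mesh refinements for parabolic problems, arXiv:2502.13655.
\bibitem{EGSV} A.~Ern, T.~Gudi, I.~Smears, M.~Vohral\'ik, Equivalence of local- and global-best approximations, a simple stable local commuting projector, and optimal $hp$ approximation estimates in $H(\dv)$, IMA J. Numer. Anal. 42 (2022).
\bibitem{Fef} C.~Fefferman, The multiplier problem for the ball, Ann. of Math. 94 (1971).
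\bibitem{FPZ} M.~Ferrari, I.~Perugia, E.~Zampa, Inf-sup stable space-time discretization of the wave equation based on a first-order-in-time variational formulation, arXiv:2506.05886.
\bibitem{FGK} T.~F\"uhrer, R.~Gonz\'alez, M.~Karkulik, Well-posedness of first-order acoustic wave equations and space-time finite element approximation, IMA J. Numer. Anal. (2025); arXiv:2311.10536.
\bibitem{GMS} J.~Galkowski, M.~Meliani, E.~A. Spence, The $hp$-FEM does not suffer from the pollution effect for piecewise-smooth Helmholtz problems with Gevrey regularity at boundaries, arXiv:2607.16073.
\bibitem{GS} G.~Gantner, R.~Stevenson, Improved rates for a space-time FOSLS of parabolic PDEs, Numer. Math. 156 (2024).
\bibitem{GoS} J.~Gopalakrishnan, P.~Sep\'ulveda, A space-time DPG method for the wave equation in multiple dimensions, in Space-Time Methods, De Gruyter, 2019.
\bibitem{HPSU} J.~Henning, D.~Palitta, V.~Simoncini, K.~Urban, An ultraweak space-time variational formulation for the wave equation, ESAIM Math. Model. Numer. Anal. 56 (2022).
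\bibitem{JL} D.~Jerison, G.~Lebeau, Nodal sets of sums of eigenfunctions, in Harmonic Analysis and Partial Differential Equations, Univ. Chicago Press, 1999.
\bibitem{Kei} U.~Keich, On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\R^2$, Bull. London Math. Soc. 31 (1999).
\bibitem{KLS} C.~K\"othe, R.~L\"oscher, O.~Steinbach, Adaptive least-squares space-time finite element methods, arXiv:2309.14300.
\bibitem{LL} C.~Laurent, M.~L\'eautaud, Quantitative unique continuation for operators with partially analytic coefficients, J. Eur. Math. Soc. 21 (2019).
\bibitem{MB} J.~M. Melenk, I.~Babu\v ska, The partition of unity finite element method, Comput. Methods Appl. Mech. Engrg. 139 (1996).
\bibitem{MS} J.~M. Melenk, S.~Sauter, Wavenumber explicit convergence analysis for Galerkin discretizations of the Helmholtz equation, SIAM J. Numer. Anal. 49 (2011).
\bibitem{MSt} H.~Monsuur, R.~Stevenson, A pollution-free ultra-weak FOSLS discretization of the Helmholtz equation, Comput. Math. Appl. 148 (2023).
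\bibitem{Rob} L.~Robbiano, Fonction de co\^ut et contr\^ole des solutions des \'equations hyperboliques, Asymptotic Anal. 10 (1995).
\bibitem{STZ} G.~Sangalli, D.~Terazzi, P.~Zanotti, Resonant solutions and (in)stability of the linear wave equation, arXiv:2603.28661.
\bibitem{SZ} O.~Steinbach, M.~Zank, A generalized inf-sup stable variational formulation for the wave equation, J. Math. Anal. Appl. 505 (2022).
\bibitem{Ste} R.~Stevenson, The completion of locally refined simplicial partitions created by bisection, Math. Comp. 77 (2008).
\bibitem{XZ} J.~Xu, L.~Zikatanov, Some observations on Babu\v ska and Brezzi theories, Numer. Math. 94 (2003).
\end{thebibliography}
\end{document}
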